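\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{pretheorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Approximation by analytic manifolds]{Optimal orders for the approximation of compact sets by analytic manifolds, and application to an inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irigoyen proved that entire families with $N$ parameters and controlled growth cannot approximate the H\"older ball $\Lambda_l(I^s)$, in $C(I^s)$ or $L^1(I^s)$, better than to the order $(N\log N)^{-l/s}$. We treat every compact set in every Banach space: the best error is bounded on both sides by entropy numbers with index of order $N\log N$, up to a term smaller than any prescribed power of $1/N$. For the H\"older ball and holomorphic families bounded by $M$, the exact order is $(N\log\log MN)^{-l/s}$.

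The lower bounds rest on a sharp packing inequality for polynomial maps, in which neither the norm nor the dimension of the target appears. It also shows that every compact subset of $\C^n$ has optimal polynomial meshes. Finally, in the inverse Sturm--Liouville problem we remove both the logarithm and the analyticity hypothesis from Irigoyen's lower bound on reconstruction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study how closely a compact set $K$ of a Banach space $X$ can be approached by a family depending analytically on finitely many parameters. The error of a family $F\subset X$ is
$$D(K,F)=\sup_{h\in K}\inf_{y\in F}\|h-y\|.$$
We compare it with the entropy of $K$. For real $k\geq0$, let $\eps_k(K)$ be the infimum of the $R$ such that $K$ is covered by at most $2^k$ closed balls of radius $R$ centred in $K$. We call $K$ \emph{regular} if, for some $\Gamma$,
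$$0<\eps_k(K)\leq\Gamma\,\eps_{2k}(K)\qquad\text{for all }k\geq1.$$
Banach spaces are complex unless stated otherwise, and $\log$ is the binary logarithm.

The basic example is the ball $\Lambda_{l,s}=\Lambda_l(I^s)$, where $I=[0,1]$ and $l=m+\alpha$ with $m$ an integer and $0<\alpha\leq1$. It consists of the real functions whose derivatives of order at most $m$ are bounded by $1$, those of order $m$ being $\alpha$-H\"older with constant $1$. In $C(I^s)$ and in every $L^p(I^s)$, $1\leq p\leq\infty$, one has
\begin{equation}\label{KT}
\eps_k(\Lambda_{l,s})\asymp k^{-l/s}\qquad(k\geq1)
\end{equation}
(see \cite{KT,Cl,Lo}), so this set is regular.

For polynomial families, put
$$D_{n,d}(K)=\inf_P D(K,P(\C^n)),$$
where $P:\C^n\to X$ runs over the polynomial maps of degree at most $d$. Vitushkin \cite{Vi} obtained the lower bound $c(n\log d)^{-l/s}$ for $\Lambda_{l,s}$ with real parameters. Warren \cite{Wa} gave another method, which counts the sign patterns of polynomials. Both arguments use the particular form of the norm.

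Irigoyen \cite{Ir1} passed to the analytic case. Fix constants $A,u,v,b,t,\mu,B,r\geq1$. Let $\mathcal E_N$ be the class of entire maps $f:\C^N\to X$ with
$$\|f(\zeta)\|\leq Ae^{uN^v}e^{bN^t\|\zeta\|_1^\mu},$$
and put
$$D_N(K)=\inf_{f\in\mathcal E_N}D\big(K,f([-BN^r,BN^r]^N)\big).$$
His main theorem is that $D_N(\Lambda_{l,s})\geq c(N\log N)^{-l/s}$ in $C(I^s)$ and in $L^1(I^s)$; see also \cite{Ir2}. In Section~\ref{analytic} we remove every restriction on the space and on the compact set, and we prove the reverse inequality.

\begin{pretheorem}
Let $K$ be any compact subset of the unit ball of a Banach space. For every $\gamma>0$ and $N\geq3$,
$$\tfrac16\,\eps_{CN\log N}(K)-N^{-\gamma}\leq D_N(K)\leq\eps_{N\log N}(K),$$
where $C$ does not depend on $X$, $K$ or $N$. If $K$ is regular, then $D_N(K)\asymp\eps_{N\log N}(K)$ as $N\to\infty$.
\end{pretheorem}

The factor $\log N$ reflects the growth allowed in $\mathcal E_N$. To treat all rates of growth, let $\mathcal H_{N,M}$ be the class of holomorphic maps from the polydisc $\{|\zeta_j|<2\}\subset\C^N$ to $X$ that are bounded by $M$, and put
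$$D_N^M(K)=\inf_{f\in\mathcal H_{N,M}}D\big(K,f([-1,1]^N)\big).$$

\begin{pretheorem}
In $C(I^s)$ and in every $L^p(I^s)$, $1\leq p\leq\infty$,
$$D_N^M(\Lambda_{l,s})\asymp(N\log\log MN)^{-l/s},$$
uniformly in $N\geq1$ and $M\geq M_0(l,s)$. Every regular compact set satisfies the corresponding lower bound $D_N^M(K)\geq c\,\eps_{N\log\log MN}(K)$.
\end{pretheorem}

For $\Lambda_{l,s}$ the lower bound could also be obtained by Warren's method; what is new there is the exact order over the whole range of $M$. For general $K$ and $X$, the known comparisons between nonlinear widths and entropy use Lipschitz constants \cite{CDPW,PW}. They lead to $\log MN$ in place of $\log\log MN$. We use instead the following result, proved in Section~\ref{poly}. A set is \emph{$\eps$-separated} if its mutual distances are at least $\eps$.

\begin{pretheorem}
Let $P:\C^n\to X$ be a polynomial map of degree at most $d$. An $\eps$-separated subset of $P(\C^n)$ lying in a ball of radius $R$ has at most
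$$\big(e(d+1)(1+4R/\eps)^2\big)^n$$
elements. For real variables and a real space, the bound is $(800\,dR/\eps)^n$ when $d\geq1$ and $\eps\leq2R$.
\end{pretheorem}

The best earlier bound that we know is due to Zhang and Kileel \cite{ZK}. It concerns the Euclidean space $\R^D$ and contains a further factor $D^{O(n)}$; they ask whether the dependence on $D$ can be improved for particular classes of sets. For polynomial images it disappears, whatever the norm.

This inequality settles a question on polynomial meshes.

\begin{pretheorem}
For every compact $S\subset\C^n$ and every $d\geq1$ there is a set $Y\subset S$, with at most $(221(d+1))^n$ points, such that $\max_S|p|\leq2\max_Y|p|$ for all polynomials $p$ of degree at most $d$.
\end{pretheorem}

The order $d^n$ is optimal whenever no nonzero polynomial vanishes on $S$. The general bound so far was $O((d\log d)^n)$, due to Bloom, Bos, Calvi and Levenberg \cite{BBCL}. The optimal order was known for special classes, notably convex bodies \cite{DP}, uniformly perfect subsets of $\R$ \cite{PV} and quasicircles \cite{PPV}. The last paper records that the gap remained even for $n=1$.

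Section~\ref{inverse} returns to the problem that motivated \cite{Ir1}: recovering $Q$ from the negative eigenvalues and the characteristic values of $-y''-\omega^2Qy$ on the half-line. In \cite{Ir1,Ir2}, analytic reconstruction formulas are shown to have error at least $c(\omega\log\omega)^{-l}$ on potentials of smoothness $l$.

\begin{pretheorem}
Any reconstruction from these data, analytic or not, has worst-case uniform error at least $c\,\omega^{-l}$ on a bounded set of potentials of class $C^l$.
\end{pretheorem}

The last section shows that our hypotheses cannot simply be dropped, and says what is left open.

\section{Analytic approximation}\label{analytic}

\subsection{Statement and proof of the theorem}

This section uses the packing inequality, Theorem~\ref{packing}, whose proof in Section~\ref{poly} is independent of it.

\begin{theorem}\label{main}
For each $\gamma>0$ there is $C=C(\gamma,A,u,v,b,t,\mu,B,r)$ such that, for every nonempty compact subset $K$ of the unit ball of a Banach space and every $N\geq3$,
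\begin{equation}\label{twosided}
\tfrac16\,\eps_{CN\log N}(K)-N^{-\gamma}\leq D_N(K)\leq\eps_{N\log N}(K).
\end{equation}
If $K$ is regular, there is $c>0$ such that $D_N(K)\geq c\,\eps_{N\log N}(K)$ for all large $N$.
\end{theorem}

We need three lemmas. The first is the reduction to polynomials used in \cite{Ir1}, carried out with homogeneous components.

\begin{lemma}\label{trunc}
For every integer $q\geq1$, we have $D_{N,q}(K)\leq D_N^M(K)+M2^{-q}$.
\end{lemma}

\begin{proof}
Expand $f\in\mathcal H_{N,M}$ in homogeneous polynomials, $f=\sum_k f_k$. If all $|\zeta_j|\leq1$, the map $w\mapsto f(w\zeta)$ is holomorphic and bounded by $M$ for $|w|<2$. Cauchy's inequalities give $\|f_k(\zeta)\|\leq M2^{-k}$. Hence $\|f(\zeta)-\sum_{k\leq q}f_k(\zeta)\|\leq M2^{-q}$.
\end{proof}

The second turns a local packing bound into an entropy bound, in the manner of \cite{CDPW}.

\begin{lemma}\label{step}
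Suppose that $D_{n,d}(K)<\delta$. If $k\geq0$ and
$$k'\geq k+n\log\big(e(d+1)(5+4\eps_k(K)/\delta)^2\big),$$
then $\eps_{k'}(K)\leq3\delta$.
\end{lemma}

\begin{proof}
Choose $P$ with $D(K,P(\C^n))<\delta$, and let $E\subset K$ be a maximal $3\delta$-separated set. For $R>\eps_k(K)$, cover $K$ by at most $2^k$ balls of radius $R$. Move the points of $E$ lying in one of these balls by less than $\delta$, so that they fall in $P(\C^n)$. The new points are $\delta$-separated and lie in a ball of radius $R+\delta$. By Theorem~\ref{packing},
$$\#E\leq2^k\big(e(d+1)(5+4R/\delta)^2\big)^n.$$
Letting $R$ decrease to $\eps_k(K)$ gives $\#E\leq2^{k'}$. By maximality, the balls of radius $3\delta$ centred in $E$ cover $K$.
\end{proof}

The third is classical cardinal interpolation. Put $\Phi(z)=(\sin\pi z/\pi z)^2$.

\begin{lemma}\label{interp}
Let $\tau>0$, and let $(y_k)$ be points of the unit ball of $X$ indexed by a subset of $\Z^N$. Then
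$$f(\zeta)=\sum_k y_k\prod_{j=1}^N\Phi(\tau\zeta_j-k_j)$$
is entire, $f(k/\tau)=y_k$, and $\|f(\zeta)\|\leq e^{2\pi\tau\|\zeta\|_1}$.
\end{lemma}

\begin{proof}
The series converges normally on compact sets, since $\Phi(z-k)=O(k^{-2})$ there. We have $\Phi(0)=1$, and $\Phi$ vanishes at the other integers. Parseval's identity for $x\mapsto e^{2\pi izx}$ gives
$$\sum_{k\in\Z}|\Phi(z-k)|=\int_{-1/2}^{1/2}|e^{2\pi izx}|^2dx\leq e^{2\pi|z|}.$$
Multiplying over the $N$ coordinates gives the bound.
\end{proof}

We also record two consequences of iterating the definition of regularity. If $K$ is regular, then for $k,\lambda\geq1$,
\begin{equation}\label{reg}
\eps_{\lambda k}(K)\geq\Gamma^{-1}\lambda^{-\log\Gamma}\eps_k(K),\qquad\text{and so}\qquad\eps_k(K)\geq c\,k^{-\log\Gamma}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the lower bound. If $f\in\mathcal E_N$, then $\zeta\mapsto f(BN^r\zeta)$ belongs to $\mathcal H_{N,M}$ with
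$$M=A\exp\big(uN^v+bN^t(2BN^{r+1})^\mu\big).$$
Thus $D_N^M(K)\leq D_N(K)$. Put $q=\lceil\log(MN^\gamma)\rceil$ and $\delta=D_N(K)+N^{-\gamma}$. Lemma~\ref{trunc} gives $D_{N,q}(K)<2\delta$. We apply Lemma~\ref{step} with $k=0$ and with $2\delta$ in place of $\delta$. Since $\eps_0(K)\leq2$, we obtain
$$\eps_{k'}(K)\leq6\delta\qquad\text{for}\qquad k'=N\log\big(e(q+1)(5+4N^\gamma)^2\big).$$
As $q$ is bounded by a fixed power of $N$, we have $k'\leq CN\log N$. This proves the left side of \eqref{twosided}.

For the upper bound take $\tau=N/2\pi$ and $L=\lfloor N^2/2\pi\rfloor$, so that $2L+1\geq N$ for $N\geq3$. Let $R>\eps_{N\log N}(K)$. Then $K$ is covered by at most $N^N$ balls of radius $R$, and we can index their centres by a subset of $\{-L,\dots,L\}^N$. The map $f$ of Lemma~\ref{interp} takes these values at points of $[-N,N]^N$. Moreover
$$\|f(\zeta)\|\leq e^{N\|\zeta\|_1}\leq e^Ne^{N\|\zeta\|_1^\mu},$$
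so $f\in\mathcal E_N$. Hence $D_N(K)\leq R$.

If $K$ is regular, choose $\gamma>\log\Gamma$. By \eqref{reg}, $\eps_{CN\log N}(K)\geq c\,\eps_{N\log N}(K)$, and $N^{-\gamma}$ is negligible compared with this quantity.
\end{proof}

\begin{remark}
By \eqref{KT}, the order $(N\log N)^{-l/s}$ of \cite{Ir1} is exact for every choice of the constants defining $\mathcal E_N$. The theorem also resolves logarithmic factors in the entropy. For instance, the unit ball of the periodic Sobolev space of mixed smoothness $a>0$ in $s$ variables has $\eps_k\asymp k^{-a}(\log k)^{(s-1)a}$ in $L^2$ (see \cite{DTU}). For this ball, $D_N\asymp N^{-a}(\log N)^{(s-2)a}$.

All lower bounds in this section hold, with the same proofs, for complex parameters in the corresponding polydiscs. When $K$ consists of real functions, the families giving the upper bounds are real at real parameters.
\end{remark}

\subsection{Some derived results}

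We first extend Vitushkin's theorem to all Banach spaces.

\begin{corollary}\label{vit}
If $K$ is regular, then for all $n,d\geq1$,
$$D_{n,d}(K)\geq c(\Gamma)\,\eps_{n\log(d+1)}(K).$$
\end{corollary}

\begin{proof}
Put $k=n\log\big(e(d+1)(5+16\Gamma)^2\big)$ and $\delta=\eps_{2k}(K)/4$, so that $\eps_k(K)/\delta\leq4\Gamma$. If $D_{n,d}(K)<\delta$, Lemma~\ref{step} would give $\eps_{2k}(K)\leq3\delta$, which is false. Thus $D_{n,d}(K)\geq\eps_{2k}(K)/4$. Since $2k\leq C(\Gamma)\,n\log(d+1)$, we conclude by \eqref{reg}.
\end{proof}

\begin{theorem}\label{allM}
Let $K$ be a regular compact subset of the unit ball of $X$.
\begin{enumerate}
\item[(a)] There is $c>0$ such that $D_N^M(K)\geq c\,\eps_{N\log\log MN}(K)$ for all $N\geq1$ and $M\geq4$.
\item[(b)] If $\ln M\geq(4\pi N)^2$, then $D_N^M(K)\leq\Gamma^2\eps_{N\log\log MN}(K)$.
\item[(c)] Let $X$ be $C(I^s)$ or $L^p(I^s)$, $1\leq p\leq\infty$. There are $c,C,M_0>0$, depending only on $l$ and $s$, such that for $N\geq1$ and $M\geq M_0$,
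$$c\,(N\log\log MN)^{-l/s}\leq D_N^M(\Lambda_{l,s})\leq C\,(N\log\log MN)^{-l/s}.$$
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
Put $T=MN\geq4$, $a=\log\Gamma$ and $q=\lceil\kappa\log T\rceil$, where $\kappa\geq2a+1$ will be fixed in a moment. Then $N\log(q+1)\leq(\kappa+1)T^2$. By Corollary~\ref{vit} and \eqref{reg},
$$D_{N,q}(K)\geq c\,(\kappa+1)^{-a}T^{-2a},$$
with $c$ independent of $\kappa$. On the other hand,
$$M2^{-q}\leq T^{1-\kappa}\leq4^{1+2a-\kappa}T^{-2a}.$$
For a large $\kappa$ depending only on $K$, we therefore have $M2^{-q}\leq\frac12D_{N,q}(K)$. Lemma~\ref{trunc} and Corollary~\ref{vit} now give $D_N^M(K)\geq c\,\eps_{N\log(q+1)}(K)$. Since $\log(q+1)\leq C\log\log T$, part (a) follows from \eqref{reg}.

For (b), use Lemma~\ref{interp} with $\tau=L=\lfloor\ln M/4\pi N\rfloor$ and indices in $\{-L,\dots,L\}^N$. The resulting map is bounded by $e^{4\pi LN}\leq M$ on the polydisc. It takes $(2L+1)^N\geq(\ln M)^{N/2}$ prescribed values on $[-1,1]^N$. The hypothesis implies $\frac N2\log\ln M\geq\frac N4\log\log MN\geq1$. Applying regularity twice gives (b).
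\end{proof}

For (c) we use a standard multiscale expansion. In the rest of this section, constants depend only on $l$ and $s$.

\begin{lemma}\label{multi}
There are real functions $\psi_{j,i}\in C(I^s)$, for $j\geq0$ and $1\leq i\leq n_j$, with
$$1\leq n_j\leq C2^{js},\qquad\sum_i|\psi_{j,i}|\leq C2^{-jl},$$
such that every $h\in\Lambda_{l,s}$ is a sum $\sum_{j,i}c_{j,i}\psi_{j,i}$ with $c_{j,i}\in[-1,1]$.
\end{lemma}

\begin{proof}
For $y\in2^{-j}\Z^s\cap I^s$, let $\theta_{j,y}(x)=\prod_\nu(1-2^j|x_\nu-y_\nu|)_+$. For each $j$ these functions form a partition of unity on $I^s$. Let $T_yh$ be the Taylor polynomial of $h$ of order $m$ at $y$. Then $h_j=\sum_y\theta_{j,y}T_yh$ tends uniformly to $h$.

For $j=0$ we take the functions $\theta_{0,y}(x)(x-y)^\beta$ with $|\beta|\leq m$, which represent $h_0$. For $j\geq1$ we write
$$h_j-h_{j-1}=\sum_{y,y'}\theta_{j,y}\,\theta_{j-1,y'}\,(T_yh-T_{y'}h).$$
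Only the $O(2^{js})$ pairs with $\|y-y'\|_\infty\leq3\cdot2^{-j}$ contribute. For such a pair, $T_yh-T_{y'}h=\sum_{|\beta|\leq m}b_\beta(x-y)^\beta$, where Taylor's formula gives
$$|b_\beta|\leq|\partial^\beta(h-T_{y'}h)(y)|\leq C_02^{-j(l-|\beta|)}.$$
We take the functions $C_02^{-j(l-|\beta|)}\theta_{j,y}(x)\theta_{j-1,y'}(x)(x-y)^\beta$ as the $\psi_{j,i}$.
\end{proof}

\begin{proof}[Proof of (c)]
The lower bound in $L^1$ follows from (a) and \eqref{KT}, and it implies the others. It suffices to prove the upper bound in $C(I^s)$.

Half of the parameters will carry the coarse coefficients exactly. Each of the others will store $L$ binary digits of the fine coefficients. Such a division is familiar from neural network approximation \cite{Ya}. Here the point is that the stored part has size $O(N^{-l/s})$, which allows the decoding functions to be large.

Let $J_0\geq0$ be the largest integer with $\sum_{j<J_0}n_j\leq N/2$. Then $2^{J_0s}\geq cN$. For an integer $J\geq0$ and $j<J$, put $b_j=\lceil(l+1)(J-j)\rceil$. We have
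$$\sum_{j<J}n_jb_j\leq C_12^{Js}.$$
Given an integer $L\geq1$, let $J$ be the largest integer with $C_12^{Js}\leq NL/2$, or $J=0$ if there is no such nonnegative integer. In both cases $\sum_{j<J}n_jb_j\leq NL/2$ and $2^{Js}\geq cNL$.

Every number in $[-1,1]$ is within $2^{-b}$ of a sum $\sum_{\nu=1}^b\pm2^{-\nu}$. Hence every $h\in\Lambda_{l,s}$ is close to a function
\begin{equation}\label{code}
\sum_{j<J_0}\sum_ic_{j,i}\psi_{j,i}+\sum_{J_0\leq j<J}\sum_i\sum_{\nu=1}^{b_j}\sigma_{j,i,\nu}2^{-\nu}\psi_{j,i},\qquad\sigma_{j,i,\nu}=\pm1,
\end{equation}
the uniform error being at most
$$C\sum_{j<J}2^{-jl-(l+1)(J-j)}+C\sum_{j\geq J}2^{-jl}\leq C2^{-Jl}\leq C(NL)^{-l/s}.$$

List the elements of $\{\pm1\}^L$ as $\sigma^{(k)}$, $0\leq k<2^L$, and put
$$p_\lambda(z)=\sum_k\sigma^{(k)}_\lambda\,\Phi(2^Lz-k),\qquad1\leq\lambda\leq L.$$
By Lemma~\ref{interp}, the vector $(p_1,\dots,p_L)$ takes every value in $\{\pm1\}^L$ on $[0,1]$, and $|p_\lambda(z)|\leq e^{4\pi2^L}$ for $|z|<2$.

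In \eqref{code}, replace each $c_{j,i}$ by its own parameter. This uses at most $\lfloor N/2\rfloor$ parameters. Divide the signs into at most $\lceil N/2\rceil$ groups of at most $L$ signs. Give each group one new parameter $z$, and replace its signs by $p_1(z),p_2(z),\dots$. We obtain an entire map $f$ of $N$ variables such that $f([-1,1]^N)$ contains all the functions \eqref{code}. On the polydisc of radius $2$,
$$\|f(\zeta)\|_\infty\leq C+Ce^{4\pi2^L}2^{-J_0l}\leq C_2\big(1+N^{-l/s}e^{4\pi2^L}\big).$$

Finally, let $L$ be the largest integer with $e^{4\pi2^L}\leq MN^{l/s}/2C_2$. For $M\geq4C_2^2$, the right side is at least $(MN)^{\min(1/2,\,l/s)}$, so $L\geq\log\log MN-C$. If $M_0$ is large enough, then $L\geq\frac12\log\log MN\geq1$ and $f\in\mathcal H_{N,M}$. This proves (c).
\end{proof}

\section{Vitushkin's problem by H\"ormander's method}\label{poly}

\subsection{Statement and some reminders}

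\begin{theorem}\label{packing}
Let $n,d\geq1$ be integers and let $R,\eps>0$.
\begin{enumerate}
\item[(a)] Let $X$ be a complex normed space and $P:\C^n\to X$ a polynomial map of degree at most $d$. If the points $P(a_1),\dots,P(a_m)$ lie in a closed ball of radius $R$ and have mutual distances at least $\eps$, then
$$m\leq\big(e(d+1)(1+4R/\eps)^2\big)^n.$$
\item[(b)] If $X$ is real, $P:\R^n\to X$ and $\eps\leq2R$, the same hypotheses imply $m\leq(800\,dR/\eps)^n$.
\end{enumerate}
\end{theorem}

The preimages of small balls around the points $P(a_i)$ are disjoint open sets in $\C^n$. We shall show that each of them carries a definite part of the dimension of one Hilbert space of polynomials.

The only external tool is H\"ormander's estimate, in the following form (see \cite{Ho} and \cite[Ch.~VIII, \S6]{De}). Integrals are taken with respect to Lebesgue measure.

\begin{proposition}[H\"ormander]\label{horm}
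Let $\varphi$ be smooth and strictly plurisubharmonic on $\C^n$, with Levi form
$$\mathcal L_\varphi(\xi)=\sum_{j,k}\frac{\partial^2\varphi}{\partial z_j\partial\bar z_k}\xi_j\bar\xi_k.$$
Let $\alpha=\sum\alpha_jd\bar z_j$ be a smooth $\bar\partial$-closed form. Suppose that a function $H\geq0$ satisfies $|\sum\bar\alpha_j\xi_j|^2\leq H\mathcal L_\varphi(\xi)$ at every point and for all $\xi$, and that $\int He^{-\varphi}<\infty$. Then $\bar\partial w=\alpha$ has a smooth solution with
$$\int|w|^2e^{-\varphi}\leq\int He^{-\varphi}.$$
\end{proposition}

\subsection{Construction of entire functions}

The next lemma is a version of the known localization of Bergman kernels to sublevel sets of a function with a logarithmic pole. See Herbort \cite{He}, B{\l}ocki \cite{Bl}, and Berndtsson and Lempert \cite{BL} for sharper forms. We prove the form that we need. Put
$$\psi(z)=(n+1)\ln(1+|z|^2).$$
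This function is strictly plurisubharmonic, and $e^{-\psi}$ is integrable on $\C^n$.

\begin{lemma}\label{ext}
Let $G_1,\dots,G_D$ be polynomials vanishing at $a\in\C^n$, and let $p\geq1$ be an integer. Put
$$\rho=\Big(\sum_\nu|G_\nu|^{2p}\Big)^{1/p},\qquad\Omega=\{\rho<1\}.$$
If $g$ is holomorphic on $\Omega$ and $J=\int_\Omega|g|^2e^{-\psi}<\infty$, there is an entire function $F$ with $F(a)=g(a)$ and
$$\int_{\C^n}|F|^2\max(1,\rho)^{-n-1}e^{-\psi}\leq90(n+1)^2J.$$
\end{lemma}

\begin{proof}
For $0<\delta<1$, put $\rho_\delta=(\delta+\sum|G_\nu^p|^2)^{1/p}$. The function $U=\ln\rho_\delta$ is smooth and plurisubharmonic. We use the weight
$$\varphi=\psi+nU+\ln(1+e^U).$$
It is strictly plurisubharmonic. Its last term gives
$$\mathcal L_\varphi(\xi)\geq\frac{\rho_\delta}{(1+\rho_\delta)^2}\Big|\sum_j\frac{\partial U}{\partial z_j}\xi_j\Big|^2.$$

Choose a smooth $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,\frac n{n+1}]$ and to $0$ near $[1,\infty)$, with $|\chi'|\leq2(n+1)$. Since $\rho\leq\rho_\delta$, the function $\chi(\rho_\delta)g$ extends by zero to a smooth function on $\C^n$. The form
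$$\alpha=\bar\partial\big(\chi(\rho_\delta)g\big)=g\,\chi'(\rho_\delta)\,\rho_\delta\,\bar\partial U$$
satisfies the pointwise hypothesis of Proposition~\ref{horm} with
$$H=|g|^2\chi'(\rho_\delta)^2\rho_\delta(1+\rho_\delta)^2.$$
Where $H\neq0$ we have $\frac n{n+1}\leq\rho_\delta<1$, and therefore
$$He^{-\varphi}=|g|^2\chi'(\rho_\delta)^2\rho_\delta^{1-n}(1+\rho_\delta)e^{-\psi}\leq8e(n+1)^2|g|^2e^{-\psi}.$$
We obtain $w_\delta$ with $\bar\partial w_\delta=\alpha$ and
\begin{equation}\label{west}
\int|w_\delta|^2\rho_\delta^{-n}(1+\rho_\delta)^{-1}e^{-\psi}\leq8e(n+1)^2J.
\end{equation}
The function $F_\delta=\chi(\rho_\delta)g-w_\delta$ is entire. Since $\rho_\delta^n(1+\rho_\delta)\leq2\max(1,\rho_\delta)^{n+1}$,
$$\int|F_\delta|^2\max(1,\rho_\delta)^{-n-1}e^{-\psi}\leq2J+32e(n+1)^2J\leq90(n+1)^2J.$$

These weights are locally bounded below, uniformly in $\delta$. Along a sequence $\delta\to0$, the $F_\delta$ therefore converge locally uniformly to an entire function $F$. Fatou's lemma gives the required integral bound.

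On a small ball $V$ around $a$, we have $\chi(\rho_\delta)=1$ for all small $\delta$, so $w_\delta=g-F_\delta$ there. Moreover $\rho\leq C|z-a|^2$ on $V$. Applying Fatou's lemma to \eqref{west} gives
$$\int_V|g-F|^2|z-a|^{-2n}<\infty.$$
As $|z-a|^{-2n}$ is not integrable near $a$, this forces $F(a)=g(a)$.
\end{proof}

\subsection{Proof of the theorem and some consequences}

\begin{proof}[Proof of Theorem~\ref{packing}]
By translation and scaling we may assume that the ball is the unit ball. We may also assume $m\geq2$. We first prove the cruder bound
\begin{equation}\label{crude}
m\leq90(n+1)^2(1+4/\eps)^{2n+2}\binom{n+(n+1)d}{n}.
\end{equation}

\emph{Reduction to a smooth norm.} For each of the $D=\binom m2$ pairs $i<j$, choose a functional of norm $1$ whose modulus at $P(a_i)-P(a_j)$ is at least $\eps$. These functionals define a linear map from $X$ to $\C^D$. Give $\C^D$ the norm
$$\|y\|=\Big(D^{-1}\sum_\nu|y_\nu|^{2p}\Big)^{1/2p}.$$
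The images of our points lie in the unit ball and are $D^{-1/2p}\eps$-separated. Since $p$ can be arbitrarily large and \eqref{crude} is continuous in $\eps$, it suffices to prove \eqref{crude} when $X$ is $\C^D$ with such a norm.

\emph{A space of polynomials.} Put
$$\rho_i=\big(2\|P-P(a_i)\|/\eps\big)^2,\qquad\Omega_i=\{\rho_i<1\}.$$
Each $\rho_i$ has the form required in Lemma~\ref{ext}, with $a=a_i$. The sets $\Omega_i$ are pairwise disjoint. Put also
$$\sigma=\max\big(1,\,2(1+\|P\|)/\eps\big),\qquad W=\sigma^{-2n-2}e^{-\psi}.$$
We have $\max(1,\rho_i)\leq\sigma^2$ everywhere, and $\sigma\leq1+4/\eps$ on $\Omega_i$. Thus
\begin{equation}\label{weights}
W\leq\max(1,\rho_i)^{-n-1}e^{-\psi}\ \text{ on }\C^n,\qquad e^{-\psi}\leq(1+4/\eps)^{2n+2}W\ \text{ on }\Omega_i.
\end{equation}

Let $\mathcal F$ be the space of entire functions with $\int|F|^2W<\infty$. For some $c>0$ we have $W\geq c(1+|z|)^{-2(n+1)(d+1)}$. Homogeneous polynomials of different degrees are orthogonal on spheres. So if $F\in\mathcal F$ has a nonzero homogeneous component of degree $k$, then $2k+2n<2(n+1)(d+1)$, that is, $k\leq(n+1)d$. Hence
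\begin{equation}\label{dim}
\dim\mathcal F\leq\binom{n+(n+1)d}{n}.
\end{equation}

\emph{Counting.} Let $(e_\nu)$ be an orthonormal basis of $\mathcal F$. Define
$$\kappa_i=\sum_\nu|e_\nu(a_i)|^2,\qquad\lambda_i=\inf\Big\{\int_{\Omega_i}|g|^2W:\ g\text{ holomorphic on }\Omega_i,\ g(a_i)=1\Big\}.$$
Each $\lambda_i$ is finite, as the choice $g=1$ shows. By definition, $\lambda_i|e_\nu(a_i)|^2\leq\int_{\Omega_i}|e_\nu|^2W$. Summing over $\nu$ and over the disjoint sets $\Omega_i$ gives
\begin{equation}\label{trace}
\sum_{i=1}^m\lambda_i\kappa_i\leq\dim\mathcal F.
\end{equation}

Now put $\Theta=90(n+1)^2(1+4/\eps)^{2n+2}$. Let $g$ be holomorphic on $\Omega_i$, with $g(a_i)=1$ and $\int_{\Omega_i}|g|^2W<\infty$. Lemma~\ref{ext} and \eqref{weights} provide $F\in\mathcal F$ with $F(a_i)=1$ and $\int|F|^2W\leq\Theta\int_{\Omega_i}|g|^2W$. By the Cauchy--Schwarz inequality,
$$1=|F(a_i)|^2\leq\kappa_i\int|F|^2W\leq\Theta\,\kappa_i\int_{\Omega_i}|g|^2W.$$
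Taking the infimum over $g$, we get $\lambda_i\kappa_i\geq1/\Theta$ for every $i$. With \eqref{dim} and \eqref{trace}, this proves \eqref{crude}.

\emph{Products.} We improve \eqref{crude} by taking powers, as Nazarov does in \cite{Na}. Give $X^k$ the maximum norm and consider
$$(z^1,\dots,z^k)\longmapsto(P(z^1),\dots,P(z^k)).$$
This is a polynomial map of degree at most $d$ in $nk$ variables. Its image contains $m^k$ points of the unit ball that are $\eps$-separated. By \eqref{crude} and the inequality $\binom ab\leq(ea/b)^b$,
$$m^k\leq90(nk+1)^2(1+4/\eps)^{2nk+2}\Big(e\Big(1+d+\frac d{nk}\Big)\Big)^{nk}.$$
Taking $k$-th roots and letting $k\to\infty$ proves (a).

\emph{The real case.} We amplify the separation with Chebyshev polynomials, using the averaging argument of \cite[\S3.1]{PV}. For a pair $i<j$, choose a real functional $\ell$ of norm $1$ such that $\ell(P(a_i))=\cos\theta$ and $\ell(P(a_j))=\cos\theta'$ differ by at least $\eps$. Then $|\sin\frac{\theta\pm\theta'}2|\geq\eps/2$ for both signs. Put $T=\lceil4/\eps\rceil$ and $w_k=(T-|k|)/T^2$ for $|k|<T$. These weights have sum $1$, and
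$$\phi(x):=\sum_kw_k\cos kx=\Big(\frac{\sin(Tx/2)}{T\sin(x/2)}\Big)^2\geq0.$$
Consequently
\begin{align*}
\sum_kw_k(\cos k\theta-\cos k\theta')^2&=1+\tfrac12\phi(2\theta)+\tfrac12\phi(2\theta')-\phi(\theta-\theta')-\phi(\theta+\theta')\\
&\geq1-\frac8{T^2\eps^2}\geq\frac12.
\end{align*}
Thus, for some $1\leq k\leq4/\eps$, the composition of $\ell\circ P$ with the $k$-th Chebyshev polynomial takes values at $a_i$ and $a_j$ that differ by at least $1/\sqrt2$. It is bounded by $1$ at all the points $a_1,\dots,a_m$.

These polynomials, one for each pair, define a map from $\C^n$ to $\ell_\infty^D$ of degree at most $4d/\eps$. By (a), and since $\eps\leq2$,
$$m\leq\big(e(1+4d/\eps)(1+4\sqrt2)^2\big)^n\leq(800\,d/\eps)^n.\qedhere$$
\end{proof}

\begin{remark}
Part (a) is sharp in $n$, $d$ and $\eps$ simultaneously, up to a factor $C^n$. Take $P(z)=(z,z^2,\dots,z^d)\in\ell_\infty^d$ and $\eps\leq1/2$. Choose an $\eps$-separated set $E$ of at least $c\eps^{-2}$ points in the annulus $\frac12\leq|w|\leq1$. The points $P(z)$ with $z^d\in E$ lie in the unit ball, and they are $\eps$-separated. Indeed, if the $d$-th powers differ, the last coordinate separates them. If they agree, use $|z|^k\geq\frac12$ and the identity $\sum_{k=1}^d|1-\eta^k|^2=2d$, valid when $\eta^d=1$ and $\eta\neq1$. Products of $n$ copies then give $(cd/\eps^2)^n$ points.
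\end{remark}

\begin{corollary}\label{mesh}
Let $S\subset\C^n$ be compact and nonempty, $d\geq1$ and $0<\eps<1$. There is a set $Y\subset S$ with $\#Y\leq\big(e(d+1)(1+4/\eps)^2\big)^n$ such that
$$\max_S|p|\leq(1-\eps)^{-1}\max_Y|p|$$
for every polynomial $p$ of degree at most $d$.
\end{corollary}

\begin{proof}
Let $V$ be the space of restrictions to $S$ of these polynomials, with the uniform norm, and let $X=V^*$. Choose polynomials $p_\nu$ of degree at most $d$ whose restrictions form a basis of $V$, and let $(p_\nu^*)$ be the dual basis. Then $P(z)=\sum p_\nu(z)p_\nu^*$ is a polynomial map of degree at most $d$. For $z\in S$ it is evaluation at $z$, so $\|P(z)\|\leq1$.

Choose a maximal set $Y\subset S$ whose points have images at mutual distances at least $\eps$. Theorem~\ref{packing} bounds $\#Y$. For every $z\in S$ there is $y\in Y$ with $\|P(z)-P(y)\|<\eps$, and then $|p(z)|\leq|p(y)|+\eps\max_S|p|$.
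\end{proof}

For $\eps=\frac12$ we have $81e<221$, which gives the statement in the introduction.

\section{Application to an inverse problem}\label{inverse}

\subsection{Reminders and motivation}

Consider the operator $-d^2/dx^2-\omega^2Q$ on $\R^+$, with the Dirichlet condition at $0$. Write its negative eigenvalues as $-\xi_1^2<-\xi_2^2<\cdots$. If $\varphi_j$ is the corresponding real normalized eigenfunction, the characteristic value is $C_j=\varphi_j'(0)^2$.

Henkin and Novikova \cite{HN} reconstruct potentials with $m+1$ integrable derivatives, with error $O(\omega^{-m})$, from the $\xi_j$, the $C_j$ and the derivatives of $Q$ at $0$. As reported in \cite{Ir1}, Henkin conjectured that formulas using these data cannot do essentially better than $\omega^{-m}$ on potentials with $m$ bounded derivatives.

Theorem~\ref{main} shows that the logarithm in \cite{Ir1} cannot be removed as long as the parameters are regarded as free. The spectral data, however, can be encoded continuously in $Q$. This allows the antipodal argument of DeVore, Howard and Micchelli \cite{DHM}.

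We shall use Calogero's bound \cite{Ca}: if $V\geq0$ is nonincreasing, the Dirichlet operator $-d^2/dx^2-V$ has at most $\frac2\pi\int_0^\infty\sqrt V$ negative eigenvalues.

\subsection{Two potentials with the same data}

\begin{theorem}\label{sl}
Let $l,\kappa>0$, and let $Q_0$ be positive and continuous on $\R^+$, with $Q_0(x)=O(x^{-3})$ at infinity. There is $c>0$ with the following property. For every $\omega\geq1$, there is a smooth $h\in\kappa\Lambda_{l,1}$, supported in $(\frac12,1)$, such that $Q_0+h$ and $Q_0-h$ have the same $\xi_j$ and the same $C_j$, while
$$\|h\|_\infty\geq c\,\omega^{-l},\qquad\max_{0\leq x\leq1}\Big|\int_0^xh\Big|\geq c\,\omega^{-l-1}.$$
\end{theorem}

The two potentials also coincide near $0$. Any reconstruction from the data therefore errs by at least $c\,\omega^{-l}$ on one of them, and by at least $c\,\omega^{-l-1}$ on one of their primitives. For small $\kappa$ both are positive. Both are also strictly decreasing if $\kappa$ is small, $l\geq1$ and $Q_0$ is of class $C^1$ with $Q_0'<0$ on $(0,\infty)$. This proves the conjecture in the form quoted above. For $l=2$, it replaces the bound $(\omega\ln\omega)^{-3}$ of \cite{Ir1} on the reconstruction of primitives by $\omega^{-3}$.

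\begin{proof}
All the potentials considered are bounded above by one function $C(1+x)^{-3}$. By the min--max principle and Calogero's bound, they have at most $N=\lceil C'\omega\rceil$ negative eigenvalues.

Put $q=2N+1$, and fix a nonzero function $g\geq0$ in $C_c^\infty(0,1)$. For $t=(t_0,\dots,t_{q-1})\in[-1,1]^q$, let
$$h_t(x)=c_1(2q)^{-l}\sum_{i=0}^{q-1}t_i\,g\big(2q(x-\tfrac12)-i\big).$$
Write $l=m+\alpha$ as before. The terms have disjoint supports, so $\|h_t^{(j)}\|_\infty\leq Cc_1(2q)^{j-l}$ for $j\leq m+1$. Interpolating between $j=m$ and $j=m+1$ shows that $h_t\in\kappa\Lambda_{l,1}$, for a small $c_1$ independent of $q$.

Let $\xi_j(t)$ and $C_j(t)$ be the data of $Q_0+h_t$, completed by zeros up to $j=N$. We claim that
$$\Psi(t)=\big(\xi_j(t),\ \xi_j(t)C_j(t)\big)_{1\leq j\leq N}\in\R^{2N}$$
is continuous. The essential spectrum is $[0,\infty)$, so $-\xi_j(t)^2$ is the $j$-th min--max value. It depends continuously on $t$.

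Where $\xi_j(t)>0$, the eigenvalue is simple and isolated. The eigenfunction can then be chosen locally continuous in $t$, with values in $L^2$. By the differential equation it is continuous with values in $H^2$, so $C_j$ is continuous there. For fixed $\omega$, the equation also bounds $\|\varphi_j\|_{H^2}$, and hence $C_j$, uniformly in $t$. Thus $\xi_jC_j$ is continuous at the points where $\xi_j=0$ as well.

The boundary of $[-1,1]^q$ is homeomorphic to the sphere $S^{2N}$ by an odd map. The Borsuk--Ulam theorem gives $t$ with $\max|t_i|=1$ and $\Psi(t)=\Psi(-t)$. So $Q_0+h_t$ and $Q_0-h_t$ have the same data.

On an interval where $|t_i|=1$, the maximum of $|h_t|$ is $c_1(2q)^{-l}\|g\|_\infty$, and the integral of $h_t$ is $\pm c_1(2q)^{-l-1}\int g$. At one endpoint of this interval, the primitive has at least half this modulus. Since $q\leq C\omega$, the theorem follows.
\end{proof}

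\section{Limits of the results}

\emph{The parameters must be bounded.} The last section of \cite{Ir1} discusses whether this restriction can be avoided. For the class $\mathcal E_N$ it cannot. Let $(y_k)_{k\in\Z}$ be dense in $K$. By Lemma~\ref{interp}, the map $f(\zeta)=\sum_ky_k\Phi(\zeta_1/2\pi-k)$ belongs to $\mathcal E_N$, and $D(K,f(\R^N))=0$.

\emph{An additive term is needed in \eqref{twosided}.} For $K=[-1,1]\subset\C$ we have $D_N(K)=0$, while all the entropy numbers are positive.

\emph{For bounded $M$, entropy does not determine $D_N^M$.} In $\ell^2$, with its standard basis $(e_j)$, take
$$K=\{0\}\cup\{e_j/\log(j+1):j\geq1\}.$$
Then $\eps_k(K)\asymp1/k$, as for $\Lambda_{1,1}$. A polynomial map of degree $q=\lceil\log MN\rceil$ in $N$ variables takes its values in a subspace of dimension at most $D=(N+1)^q$. One of $e_1,\dots,e_{2D}$ is at distance at least $1/\sqrt2$ from this subspace, since the orthogonal projection has trace at most $D$. For fixed $M$ and large $N$, Lemma~\ref{trunc} gives
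$$D_N^M(K)\geq\frac1{\sqrt2\,\log(2D+1)}-\frac1N\geq\frac c{(\log N)^2}.$$
Hence part (b) of Theorem~\ref{allM} needs a lower bound on $M$, and part (c) depends on the structure of the H\"older ball.

\emph{A gap remains in the inverse problem.} On potentials with $m+1$ integrable derivatives, Theorem~\ref{sl} gives the lower bound $\omega^{-m-1}$, whereas the upper bound of \cite{HN} is $\omega^{-m}$. We do not determine the exact order for that class.

\end{document}
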